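# Smooth functions on the K-theory of an arbitrary dg category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pridham computed the smooth functions on the algebraic K-theory presheaf of a complex dg category of connective geometric origin. They are dual to the fibre of the Chern character from semi-topological K-theory to cyclic homology. We prove this for every small complex dg category. Pridham's proof uses Goodwillie's theorem on nilpotent extensions, which we show is false in this generality. We replace it by a local theorem: for every dg category, Goodwillie's comparison holds after sheafification for infinitesimal covers that split as modules.

## 1. Introduction

Let $k$ be a field of characteristic zero. A *presheaf* is a functor from finitely generated commutative $k$-algebras to the derived $\infty$-category $D(\mathbb Q)$. Gradings are homological, and $[1]$ is suspension. For a small $k$-linear dg category $\mathcal A$, put
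$$\underline K(\mathcal A)(B)=K(\mathcal A\otimes_kB)_{\mathbb Q},$$
where $K$ is nonconnective K-theory. Define $\underline{HC}(\mathcal A)$, $\underline{HN}(\mathcal A)$ and $\underline{HP}(\mathcal A)$ likewise. Cyclic, negative cyclic and periodic homology are taken over $\mathbb Q$ unless a superscript indicates another base. For a presheaf $F$, put
$$F_{\rm dR}(B)=F(B_{\rm red}),\qquad F_{\rm nil}=\operatorname{fib}(F\to F_{\rm dR}).$$

For $k=\mathbb C$ and $B=\mathbb C[z_1,\dots,z_n]/(f_j)$, let
$$\mathcal C^\infty(B)=C^\infty(\mathbb C^n,\mathbb R)/(\operatorname{Re}f_j,\operatorname{Im}f_j).$$
The complex of *smooth functions* on $F$ is
$$S(F)=\operatorname{RHom}(F,\mathcal C^\infty).$$
For $F=\underline K(\mathcal A)$ this is Pridham's $\mathbf R\mathcal C^\infty(\underline K(\mathcal A),\mathbb R)$, which can be computed on finitely generated algebras [P, §§1.2–1.3].

Write $V^\vee=\operatorname{Hom}_{\mathbb R}(V,\mathbb R)$. Let $K^{\rm st}$ be Blanc's semi-topological K-theory [Bl], and put
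$$\mathcal D(\mathcal A)=\operatorname{fib}\big(K^{\rm st}(\mathcal A)_{\mathbb R}\xrightarrow{\rm ch}HC^{\mathbb C}(\mathcal A)[2]\big)\simeq HN^{\mathbb C}(\mathcal A)\times^h_{HP^{\mathbb C}(\mathcal A)}K^{\rm st}(\mathcal A)_{\mathbb R}.$$

### Previous results

Pridham [P, Corollary 3.15] proves $S(\underline K(\mathcal A))\simeq\mathcal D(\mathcal A)^\vee$ when $\mathcal A$ is a semi-orthogonal summand of $\operatorname{Perf}(\mathscr E)$. Here $\mathscr E$ is a *connective* algebra, perfect as a module, on a quasi-compact semi-separated derived scheme. The hypothesis is used to deduce from Goodwillie's theorem [G2] that
$$\underline K(\mathcal A)_{\rm nil}\longrightarrow\underline{HN}(\mathcal A)_{\rm nil}\longleftarrow\underline{HC}(\mathcal A)_{\rm nil}[1]\tag{1}$$
are equivalences.

Goodwillie's theorem has since been extended to categories with bounded weight structures by Elmanto–Sosnilo [ES], to $(-1)$-connective rings by Levy [Le], and to $c$-categories by Levy–Sosnilo [LS]. The last class includes the first two, as well as perfect complexes on many stacks. These results can be inserted into Pridham's argument.

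All these categories are built from connective algebras (see [LS] and [Ko, §2.2]). More precisely, their localizing motives [BGT] lie in the subcategory $\mathcal M^{\rm cn}$ generated under shifts and colimits by the motives of connective dg $\mathbb C$-algebras. To my knowledge, $\mathcal M^{\rm cn}$ is the limit of what these methods give.

### New results

**Theorem A.** *For every small dg category $\mathcal A$ over $\mathbb C$ there is a natural equivalence*
$$\mathbf R\mathcal C^\infty(\underline K(\mathcal A),\mathbb R)\simeq\operatorname{Hom}_{\mathbb R}\big(HN^{\mathbb C}(\mathcal A)\times^h_{HP^{\mathbb C}(\mathcal A)}K^{\rm st}(\mathcal A)_{\mathbb R},\ \mathbb R\big).$$

No connectivity, boundedness, finiteness or geometric origin is assumed. The theorem applies, for example, to all smooth proper dg categories, singularity categories and 2-periodic categories.

Call a map $B\to B'$ of commutative algebras a **split thickening** if $B'$ is generated over $B$ by finitely many nilpotent elements and the map has a $B$-linear retraction. It need not be flat. Split thickenings are stable under composition and base change, so they are the covers of a Grothendieck topology.

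**Theorem B (local Goodwillie theorem).** *For every field $k$ of characteristic zero and every small $k$-linear dg category $\mathcal A$, the maps (1) induce isomorphisms of homology sheaves for the topology of split thickenings.*

The sheafification is necessary, and Theorem A reaches strictly beyond $\mathcal M^{\rm cn}$.

**Theorem C.** *Let $A=H^*(S^2,\mathbb C)=\mathbb C[\eta]/(\eta^2)$, with $|\eta|=-2$ and zero differential. Let $B=\mathbb C[x,y,\epsilon]/(\epsilon^2)$. Then*
$$K_0(A\otimes B,(\epsilon))_{\mathbb Q}\to HN_0(A\otimes B,(\epsilon))$$
*is not surjective. Moreover, the motive of $A$ does not lie in $\mathcal M^{\rm cn}$.*

The main new step is Proposition 4.2. It says that a relative class for a square-zero ideal which is killed by *suspending* the ideal is also killed by *multiplying* the ideal by a square-zero parameter. Section 3 shows that the obstructions to Goodwillie's theorem die after finitely many suspensions. Section 5 uses Rees algebras to turn these multiplications into split thickenings. Section 6 shows that smooth functions satisfy descent for such covers.

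## 2. Conventions

A *localizing invariant* is a functor $E$ from small dg categories over a field to $D(\mathbb Q)$ that inverts Morita equivalences and sends exact sequences to fibre sequences. It need not preserve filtered colimits. It is additive for semi-orthogonal decompositions. Write $E_i=H_iE$. For a dg ideal $I\subset R$, and for a bimodule $M$ over a dg category $\mathcal R$, put
$$E(R,I)=\operatorname{fib}(E(R)\to E(R/I)),\qquad E(\mathcal R;M)=E(\mathcal R\oplus M,M).$$
Here $\mathcal R\oplus M$ is the trivial square-zero extension. We use three standard facts.

**(F1) Quotients** [Dr]. Let $\mathcal U\subset\mathcal T$ be a full dg subcategory. The quotient $\mathcal T/\mathcal U$ is obtained by freely adjoining, for each $u\in\mathcal U$, an endomorphism $h_u$ of degree 1 with $dh_u=1_u$. Its morphism complexes are
$$\operatorname{cone}\big(\mathcal T(-,y)\otimes^L_{\mathcal U}\mathcal T(x,-)\to\mathcal T(x,y)\big).$$
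The sequence $\mathcal U\to\mathcal T\to\mathcal T/\mathcal U$ is exact. Exact sequences are preserved by tensoring with a dg category over the ground field, and by restricting scalars.

**(F2) Goodwillie's theorems** [G1, G2; LT, §3]. The functors $K_{\mathbb Q}$, $HC$, $HN$, $HP$ and
$$K^{\inf}=\operatorname{fib}({\rm ch}\colon K_{\mathbb Q}\to HN)$$
are localizing invariants of $\mathbb Q$-linear dg categories. The first two preserve filtered colimits. There is a fibre sequence $HN\to HP\to HC[2]$. The invariants $K^{\inf}$ and $HP$ invert every map of connective dg algebras that is surjective with nilpotent kernel on $H_0$. The same holds for $HP^{\mathbb C}$.

**(F3) Derivatives** [HA, §6.1.1]. The sequence $M\to\operatorname{cone}(1_M)\to M[1]$ gives a suspension map $\tau\colon E(\mathcal R;M)\to E(\mathcal R;M[1])[-1]$. The *derivative*
$$\partial E(\mathcal R;M)=\operatorname{colim}_nE(\mathcal R;M[n])[-n]$$
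is an exact functor of $M$.

## 3. Vanishing of derivatives

The next statement is a form of the Dundas–McCarthy theorem [DM] without connectivity; compare [RSW, HNS]. We prove the form we need by the trace argument that goes back to Kaledin and Nikolaus.

**Proposition 3.1.** *Let $E$ be $K^{\inf}$ or $HP$. Then $\partial E(\mathcal R;M)=0$ for every $\mathbb Q$-linear dg category $\mathcal R$ and every bimodule $M$.*

*Proof.* The mixed complex of $\mathbb Q[t]$ is equivalent to the sum of $\mathbb Q$ and a free mixed complex. Free mixed complexes remain free after tensoring, and have zero periodic homology. Hence $HP(\mathcal T)\simeq HP(\mathcal T[t])$ for every dg category $\mathcal T$. The homotopy $m\mapsto tm$ then gives
$$HP(\mathcal R;M)=0,\qquad HN(\mathcal R;M)\simeq HC(\mathcal R;M)[1].\tag{2}$$
This settles the case of $HP$.

Let $E=K^{\inf}$. By (2), $E(\mathcal R;-)$ preserves filtered colimits. So $\partial E(\mathcal R;-)$ is exact and preserves direct sums. By (F2) we have $\partial E(\mathbb Q;\mathbb Q)=0$, and therefore $\partial E(\mathbb Q;-)=0$.

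For general $\mathcal R$ it suffices to treat the generating bimodules $M=U\otimes_{\mathbb Q}V$, where $U$ is a representable left module and $V$ a representable right module. Adjoin an object $*$ to $\mathcal R$ to form a triangular dg category $T$, and consider two $T$-bimodules:
$$T=\begin{pmatrix}\mathcal R&U\\0&\mathbb Q\end{pmatrix},\qquad X=\begin{pmatrix}U\otimes V&0\\V&0\end{pmatrix},\qquad X'=\begin{pmatrix}0&0\\V&V\otimes_{\mathcal R}U\end{pmatrix}.$$
The entry $U$ of $T$ acts on $X$ tautologically from the left and by zero from the right. It acts on $X'$ tautologically from the right and by zero from the left.

In $T\oplus X[n]$, the object $*$ has endomorphism algebra $\mathbb Q$. By (F1), the quotient by $*$ is
$$\operatorname{cone}\big(U\otimes V[n]\to\mathcal R\oplus(U\otimes V)[n]\big)\simeq\mathcal R.$$
The projection to $T$ is thus an equivalence on both the subcategory and the quotient. So $E(T;X[n])=0$ for all $n$. Taking the quotient by $\mathcal R$ instead gives $E(T;X'[n])=0$.

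Both $X$ and $X'$ surject onto the bimodule $X''$ whose only entry is $V$. The kernels are their diagonal entries, and extending $T$ by either kernel gives a triangular category. Additivity and exactness of $\partial E$ now give
$$\partial E(\mathcal R;U\otimes V)\simeq\partial E(T;X'')[-1]\simeq\partial E(\mathbb Q;V\otimes_{\mathcal R}U)=0.\qquad\square$$

## 4. Square-zero extensions

In this section $E$ is any localizing invariant of $k$-linear dg categories. A *pair* $(R,I)$ is a dg $k$-algebra with a dg ideal satisfying $I^2=0$. Put $\bar R=R/I$.

### Suspending the ideal

Let $\widetilde R=\operatorname{cone}(I\to R)$, with the multiplication of $R\oplus I[1]$. This is a dg algebra because $I^2=0$, and $\widetilde R\to\bar R$ is a quasi-isomorphism. The subcomplex $I\subset R\subset\widetilde R$ is a square-zero ideal with quotient $\bar R\oplus I[1]$. We obtain a natural map
$$\tau\colon E(R,I)\to E(\widetilde R,I)\simeq E(\bar R;I[1])[-1].$$
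For a trivial extension this is the map in (F3). Its iterates are maps $\tau^n\colon E(R,I)\to E(\bar R;I[n])[-n]$.

### Multiplying the ideal

Let $\Lambda$ be a commutative $k$-algebra and $\mathbf t=(t_1,\dots,t_r)\in\Lambda^r$. Push out the extension $R\otimes\Lambda$ along $\mathbf t\colon I\otimes\Lambda\to(I\otimes\Lambda)^r$:
$$R_{\Lambda,\mathbf t}=\frac{(R\otimes\Lambda)\oplus(I\otimes\Lambda)^r}{\{(a,-t_1a,\dots,-t_ra):a\in I\otimes\Lambda\}}.$$
The numerator is a trivial square-zero extension, and the denominator is an ideal because $I^2=0$. The result is a square-zero extension of $\bar R\otimes\Lambda$ by $I_{\Lambda,\mathbf t}=(I\otimes\Lambda)^r$. It receives a map of pairs from $(R,I)$.

Put $\Lambda_n=k[s_1,\dots,s_n]/(s_1^2,\dots,s_n^2)$. Write $s=s_1$ and
$$(R^\sharp,I^\sharp)=(R_{\Lambda_1,s},I_{\Lambda_1,s}).$$
For $\xi\in E_i(R,I)$, let $\xi^\sharp$ be its image in $E_i(R^\sharp,I^\sharp)$. Since pushouts compose, applying $\sharp$ a total of $n$ times gives $R_{\Lambda_n,s_1\cdots s_n}$.

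### Comparing the two operations

We need an explicit form of the Land–Tamme construction [LT] for square-zero extensions. We obtain it from the Auslander category used by Kuznetsov–Lunts [KL].

Let $\Gamma(R,I)$ be the dg category with objects $p,q$ and
$$\Gamma(p,p)=R,\qquad\Gamma(p,q)=\Gamma(q,q)=\bar R,\qquad\Gamma(q,p)=I.$$
Composition is that of left multiplications between the right modules $p=R$ and $q=\bar R$. In particular, every composite $q\to p\to q$ is zero.

Let $C=C(R,I)$ be the endomorphism algebra of $q$ in the quotient $\Gamma/p$ of (F1). Then $C=\bar R\oplus\mathfrak n$, where the dg ideal $\mathfrak n$ is spanned by the words
$$a\,h\,r_1\,h\cdots r_m\,h\,b\qquad(m\ge0,\ a\in\bar R,\ r_j\in R,\ b\in I).$$
Thus $\mathfrak n[-1]$ is the bar complex computing $\bar R\otimes^L_RI$. Its augmentation to $I$ kills every word containing $h$ at least twice, and so kills $\mathfrak n^2$. It therefore defines a map of dg algebras
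$$\pi\colon C\to\bar R\oplus I[1].$$
These constructions are strictly functorial in the pair, and respect any additional grading on it.

**Lemma 4.1.** *There is a natural equivalence $E(R,I)\simeq E(C,\mathfrak n)[-1]$.*

*Proof.* Let $c=\operatorname{cone}(1\colon p\to q)$. The objects $c$ and $q$ generate $\operatorname{Perf}\Gamma$, and $\operatorname{Hom}(c,q)$ is acyclic. They therefore give a semi-orthogonal decomposition. We have
$$\operatorname{End}(q)=\bar R,\qquad\operatorname{End}(c)\simeq\operatorname{Hom}(c,p[1])=\operatorname{cone}(I\to R).$$
The functor $\Gamma(R,I)\to\Gamma(\bar R,0)$ is a quasi-isomorphism on both endomorphism algebras. Hence $E$ inverts it.

Now map the fibre sequence $E(R)\to E(\Gamma(R,I))\to E(C)$ to the corresponding sequence for $(\bar R,0)$, and take fibres. Since $C(\bar R,0)=\bar R$, the result is a fibre sequence $E(R,I)\to0\to E(C,\mathfrak n)$. $\square$

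**Proposition 4.2.** *Let $\xi\in E_i(R,I)$. If $\tau\xi=0$, then $\xi^\sharp=0$.*

*Proof.* Lemma 4.1 and $\pi$ define a natural map
$$\sigma\colon E(R,I)\to E(\bar R;I[1])[-1].$$

*Step 1: $\sigma\xi=0$.* By hypothesis, $\xi$ dies in $E_i(\widetilde R,I)$. By naturality of $\sigma$, the class $\sigma\xi$ dies under
$$E(\bar R;I[1])\to E(\widetilde R/I;I[1]).$$
This map has a retraction, induced by the projection $\widetilde R/I=\bar R\oplus I[1]\to\bar R$. Hence $\sigma\xi=0$.

*Step 2: $\xi\mapsto\xi^\sharp$ factors through $\sigma$.* Give $R$ weight 0, the variable $s$ weight 1, and the new copy $I\otimes1\subset I^\sharp$ weight $-1$. Then
$$R^\sharp=Is^{-1}\oplus R\oplus\bar Rs,\qquad I^\sharp=Is^{-1}\oplus I,$$
and $(R,I)$ is the weight-zero part of $(R^\sharp,I^\sharp)$.

As complexes of $\Lambda_1$-modules, $I^\sharp=Is^{-1}\otimes\Lambda_1$ and $R^\sharp/I^\sharp=\bar R\otimes\Lambda_1$. So $I^\sharp$ and $R^\sharp$ are K-flat over $\Lambda_1$. We may therefore compute $I^\sharp\otimes^L_{R^\sharp}I^\sharp$ by the bar complex over $\Lambda_1$, whose terms are
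$$I^\sharp\otimes_{\Lambda_1}(R^\sharp)^{\otimes_{\Lambda_1}m}\otimes_{\Lambda_1}I^\sharp.$$
Over $\Lambda_1$, the module $I^\sharp$ is generated in weight $-1$ and $R^\sharp$ in weights $\le0$. Each term is thus generated in weights $\le-2$. Since $s^2=0$, it lies in weights $\le-1$. Hence the weight-zero part of $I^\sharp\otimes^L_{R^\sharp}I^\sharp$ is acyclic.

Consider the triangle
$$I^\sharp\otimes^L_{R^\sharp}I^\sharp\to I^\sharp\to(R^\sharp/I^\sharp)\otimes^L_{R^\sharp}I^\sharp.$$
Its second map is an equivalence in weight zero. So is the augmentation to $I^\sharp$, which is a left inverse of that map.

Let $C^\sharp=C(R^\sharp,I^\sharp)$, and let $C_0^\sharp=\bar R\oplus\mathfrak n_0^\sharp$ be its weight-zero subalgebra. We have shown that
$$\pi_0^\sharp\colon C_0^\sharp\to\bar R\oplus I[1]$$
is a quasi-isomorphism. The map $C\to C^\sharp$ lands in $C_0^\sharp$, and its composite with $\pi_0^\sharp$ is $\pi$. Consequently $E(C,\mathfrak n)\to E(C^\sharp,\mathfrak n^\sharp)$ factors as
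$$E(C,\mathfrak n)\xrightarrow{\ \pi\ }E(\bar R;I[1])\simeq E(C_0^\sharp,\mathfrak n_0^\sharp)\to E(C^\sharp,\mathfrak n^\sharp).$$
By naturality in Lemma 4.1, this proves Step 2. $\square$

**Corollary 4.3.** *Suppose $\partial E(\bar R;I)=0$. Then every $\xi\in E_i(R,I)$ dies in $E_i(R_{\Lambda_n,t},I_{\Lambda_n,t})$ for some $n\ge1$, where $t=s_1\cdots s_n$.*

*Proof.* We have $\tau^n\xi=0$ for some $n\ge1$. Proposition 4.2, applied to $\tau^{n-1}\xi$, gives $(\tau^{n-1}\xi)^\sharp=0$.

Applying $\sharp$ to the trivial extension $\bar R\oplus I[m]$ gives $(R^\sharp/I^\sharp)\oplus I^\sharp[m]$. The canonical map to it is the one induced by $(R,I)\to(R^\sharp,I^\sharp)$. Naturality of $\tau$ therefore gives $\tau^{n-1}(\xi^\sharp)=0$. After $n$ such steps, $\xi$ itself has died. $\square$

## 5. Proof of Theorem B

In this section $E$ is a localizing invariant of $k$-linear dg categories such that $\partial E(R;M)=0$ for all $R$ and $M$.

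The parameter $t$ in Corollary 4.3 has square zero. To lift the construction to thicker nilpotent extensions, we need parameters of higher order.

**Lemma 5.1.** *Let $(R,I)$ be a pair, $\xi\in E_i(R,I)$ and $N\ge1$. There are $\Lambda=\Lambda_m$ and $t\in\Lambda$, with $t^N\ne0$ and $t^{N+1}=0$, such that $\xi$ dies in $E_i(R_{\Lambda,t},I_{\Lambda,t})$.*

*Proof.* By induction on $r$, we construct $\Lambda=\Lambda_m$ and $\mathbf t=(t_1,\dots,t_r)$ such that $\xi$ dies in $E_i(R_{\Lambda,\mathbf t},I_{\Lambda,\mathbf t})$. The $t_j$ will be products of disjoint nonempty sets of variables. For $r=0$ the ideal is zero and there is nothing to prove.

Given $(\Lambda,\mathbf t)$, let $R'=R_{\Lambda,(\mathbf t,1)}$, and let $I'$ be the last summand of $I_{\Lambda,(\mathbf t,1)}$. Then $R'/I'=R_{\Lambda,\mathbf t}$, so there is a fibre sequence
$$E(R',I')\to E(R',I_{\Lambda,(\mathbf t,1)})\to E(R_{\Lambda,\mathbf t},I_{\Lambda,\mathbf t}).$$
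The image of $\xi$ in the middle term lifts to some $\xi'\in E_i(R',I')$.

By Corollary 4.3, $\xi'$ dies after multiplying $I'$ by a product $t_{r+1}\in\Lambda_n$ of new variables. The resulting algebra is $R_{\Lambda\otimes\Lambda_n,(\mathbf t,t_{r+1})}$. Passing from the last summand of its ideal to the whole ideal, we see that $\xi$ dies there. This completes the induction.

Take $r=N$ and $t=t_1+\dots+t_N$. Adding the $N$ summands of the ideal gives a map of pairs $R_{\Lambda,\mathbf t}\to R_{\Lambda,t}$ under $(R,I)$. So $\xi$ dies in the target. Finally, $t^N=N!\,t_1\cdots t_N\neq0$ and $t^{N+1}=0$. $\square$

**Theorem 5.2.** *Let $B$ be a finitely generated commutative $k$-algebra, $J$ a nilpotent ideal, and $\xi\in E_i(B,J)$. There are a split thickening $B\to B'$ and a nilpotent ideal $J'\supset JB'$ such that $\xi$ dies in $E_i(B',J')$.*

*Proof.* We use induction on $N$, where $J^{N+1}=0$. The case $N=0$ is trivial. For $N\ge1$, apply Lemma 5.1 to $(R,I)=(B/J^2,J/J^2)$ and the image of $\xi$. This gives $\Lambda$ and $t$.

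Form the extended Rees algebra
$$\mathcal B=\bigoplus_{j>0}J^jz^{-j}\oplus B[z]\subset B[z^{\pm1}].$$
Put $B_1=\mathcal B\otimes_{k[z]}\Lambda$, where $z\mapsto t$. Let $J_1\subset B_1$ be the ideal generated by $Jz^{-1}$. Then $JB_1\subset J_1$ and $J_1^{N+1}=0$.

*The map $B\to B_1$ is a split thickening.* The algebra $B_1$ is generated over $B$ by the variables of $\Lambda$ and finitely many elements of $Jz^{-1}$. All of these are nilpotent.

The map $k[z]/(z^{N+1})\to\Lambda$ is injective. Its source is a self-injective ring, so it splits as a map of modules. Hence $\mathcal B/z^{N+1}\mathcal B\to B_1$ has a $\mathcal B$-linear retraction. The degree-zero part of the graded ring $\mathcal B/z^{N+1}\mathcal B$ is $B/J^{N+1}=B$. Projecting onto it gives a $B$-linear retraction $B_1\to B$.

*The class $\xi$ dies modulo $J_1^2$.* Comparing graded pieces gives
$$\mathcal B/(Jz^{-1})^2\mathcal B=Iz^{-1}\oplus R[z]=R_{k[z],z}.$$
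After base change to $\Lambda$, this becomes
$$(B_1/J_1^2,\ J_1/J_1^2)=(R_{\Lambda,t},I_{\Lambda,t}),$$
compatibly with the maps from $(R,I)$. So $\xi$ dies in $E_i(B_1/J_1^2,J_1/J_1^2)$.

It follows that the image of $\xi$ in $E_i(B_1,J_1)$ lifts to some $\xi_1\in E_i(B_1,J_1^2)$. We have $(J_1^2)^{\lfloor N/2\rfloor+1}=0$ and $\lfloor N/2\rfloor<N$. By induction, $\xi_1$ dies in $E_i(B',J'')$ for a split thickening $B_1\to B'$ and a nilpotent ideal $J''\supset J_1^2B'$. Take $J'=J''+J_1B'$. $\square$

*Proof of Theorem B.* By (F1) and (F2), the functors $K^{\inf}(\mathcal A\otimes_k-)$ and $HP(\mathcal A\otimes_k-)$ are localizing invariants. Their derivatives vanish, by Proposition 3.1 applied to $\mathcal A\otimes_kR$ and $\mathcal A\otimes_kM$.

Apply Theorem 5.2 with $J$ the nilradical of $B$, and enlarge $J'$ to the nilradical of $B'$. We conclude that
$$\underline K^{\inf}(\mathcal A)_{\rm nil}\ \text{ and }\ \underline{HP}(\mathcal A)_{\rm nil}\ \text{ have zero homology sheaves.}\tag{3}$$
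These presheaves are the fibre of the first map in (1) and the cofibre of the second. $\square$

## 6. Proof of Theorem A

From now on $k=\mathbb C$.

### Descent for smooth functions

**Proposition 6.1.** *Let $F$ be a presheaf, possibly unbounded, whose homology sheaves vanish for the topology of split thickenings. Then $S(F)=0$.*

*Proof.* Write $\mathcal C^\infty_{\mathbb C}=\mathcal C^\infty\otimes_{\mathbb R}\mathbb C$, and let $B^c$ be the complex conjugate algebra of $B$. Suppose that $B'$ is generated over $B$ by nilpotent elements $y_1,\dots,y_r$. We claim that
$$\mathcal C^\infty_{\mathbb C}(B')=\mathcal C^\infty_{\mathbb C}(B)\otimes_{B\otimes B^c}(B'\otimes B'^c).\tag{4}$$
For $B'=B[y]/(y_1^m,\dots,y_r^m)$, Taylor's formula with remainder identifies the left side with $\mathcal C^\infty_{\mathbb C}(B)[y,\bar y]/(y_j^m,\bar y_j^m)$, which proves (4). The general case follows by imposing the remaining relations and their conjugates.

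Now let $B\to B'$ be a split thickening. By (4), $\mathcal C^\infty_{\mathbb C}(B)\to\mathcal C^\infty_{\mathbb C}(B')$ splits as a map of modules. Its augmented Amitsur complex is therefore exact. By (4) applied to the tensor powers of $B'$ over $B$, this is the augmented Čech complex of $\mathcal C^\infty_{\mathbb C}$ for the cover.

So $\mathcal C^\infty$ is a sheaf with no higher Čech cohomology on any cover. By Cartan's criterion [St, Tag 03F9], it has no higher sheaf cohomology on any object. An injective resolution of the sheaf $\mathcal C^\infty$ is thus also an injective resolution of the presheaf. Such a resolution is K-injective in both categories. Hence
$$S(F)=\operatorname{RHom}_{\rm Sh}(aF,\mathcal C^\infty),$$
where $a$ is sheafification. This vanishes because $aF$ is acyclic. $\square$

### Two computations of Pridham

The next two propositions are due to Pridham [P, §2 and Theorem 3.14]. We include proofs because we need the particular maps.

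Let $F\mapsto|F|$ be the colimit-preserving functor that sends $\mathbb Q[Z]$, for affine $Z$, to the real singular chains of $Z(\mathbb C)$. By definition, $|\underline K(\mathcal A)|=K^{\rm st}(\mathcal A)_{\mathbb R}$. Put $\mathcal H(Z)=R\Gamma(Z(\mathbb C),\mathbb R)$, so that $\operatorname{RHom}(F,\mathcal H)=|F|^\vee$.

For $Z=V(f_j)\subset\mathbb A^n$, let $\mathcal E^\bullet(Z)$ be the de Rham complex of the $C^\infty$-ring $\mathcal C^\infty(Z)$. It is the real smooth de Rham complex of $\mathbb C^n$ modulo the dg ideal generated by $\operatorname{Re}f_j$ and $\operatorname{Im}f_j$. Its terms are global sections of fine sheaves on $Z(\mathbb C)$. We therefore have natural maps
$$\mathcal H\to\mathcal E^\bullet\to\mathcal C^\infty.$$
The first is an equivalence on smooth $Z$. Write $\iota_F\colon|F|^\vee\to S(F)$ for the map induced by the composite.

**Proposition 6.2.** *For every presheaf $F$, the maps*
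$$|F|^\vee\leftarrow\operatorname{RHom}(F_{\rm dR},\mathcal H)\to\operatorname{RHom}(F_{\rm dR},\mathcal E^\bullet)\to S(F_{\rm dR})$$
*are equivalences. In particular, $\operatorname{cone}(\iota_F)\simeq S(F_{\rm nil})$.*

*Proof.* All four terms send colimits to limits, so we may take $F=\mathbb Q[Z]$ with $Z\subset\mathbb A^n$. Let $Y_p$ be the formal completion of $(\mathbb A^n)^{p+1}$ along the diagonal copy of $Z$. Then $Y_\bullet(B)$ is the Čech nerve of the surjection $Y_0(B)\to Z(B_{\rm red})$. So $\mathbb Q[Y_\bullet]$ resolves $F_{\rm dR}$. Each $Y_p$ has complex points $Z(\mathbb C)$, which gives the first equivalence.

Let $\mathfrak a=(\operatorname{Re}f_j,\operatorname{Im}f_j)$, so that $\mathcal C^\infty(Y_0)=\lim_m C^\infty(\mathbb C^n)/\mathfrak a^m$. Malgrange's theorem [Ma, VI.1] says that membership in an ideal generated by finitely many analytic functions can be tested on Taylor series at each point. Thus $\bigcap_m\mathfrak a^m$ consists of the functions flat along $Z(\mathbb C)$.

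A compatible system $(g_m)$ in the limit determines a Whitney jet on $Z(\mathbb C)$. By Whitney's extension theorem [Ma, I.4], this is the jet of a smooth function $g$. Since ideals in formal power series rings are closed, Malgrange's theorem gives $g-g_m\in\mathfrak a^m$. So $\mathcal C^\infty(Y_0)$ is the algebra of Whitney functions on $Z(\mathbb C)$, and $\mathcal E^\bullet(Y_0)$ is the Whitney–de Rham complex.

The Whitney–de Rham complex of a closed subanalytic set is a fine resolution of the constant sheaf [BP, §7; Ch]. Also $\mathcal C^\infty(Y_p)$ is a formal power series ring over $\mathcal C^\infty(Y_0)$. With the formal Poincaré lemma, this gives $\mathcal H(Y_p)\simeq\mathcal E^\bullet(Y_p)$ for all $p$, and hence the second equivalence.

For the third we argue as in [BJ]. With $V=(\mathbb C^n)^\vee$, we have
$$\mathcal E^q(Y_\bullet)=\mathcal C^\infty(Y_\bullet)\otimes_{\mathbb R}{\textstyle\bigwedge}^q(V^{\oplus(\bullet+1)}).$$
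The cosimplicial vector space $V^{\oplus(\bullet+1)}$ is homotopy equivalent to zero. Hence so is $\mathcal E^q(Y_\bullet)$ for every $q>0$. $\square$

Changing the base of cyclic homology from $\mathbb Q$ to $B$ gives a natural map
$$e\colon HC(\mathcal A\otimes B)\to HC^{\mathbb C}(\mathcal A)\otimes_{\mathbb C}B\to HC^{\mathbb C}(\mathcal A)\otimes_{\mathbb R}\mathcal C^\infty(B).$$

**Proposition 6.3.** *For every $\mathcal A$, the map $e^*\colon HC^{\mathbb C}(\mathcal A)^\vee\to S(\underline{HC}(\mathcal A))$ is an equivalence, and $|\underline{HC}(\mathcal A)|=0$.*

*Proof.* Let $\mathcal O(B)=B$, and let $G(B)$ be the rational group chains of $(B,+)$. Then $H_jG=\bigwedge^j_{\mathbb Q}\mathcal O$, and doubling acts on $H_jG$ by $2^j$. The natural map $G\to\mathcal O[1]$ commutes with doubling and is an isomorphism on $H_1$.

By van Est's theorem, the smooth group cohomology of $\mathbb C^r$ is $\bigwedge^*_{\mathbb R}(\mathbb C^r)^\vee$. This is the cohomology of $S(G^{\otimes r})$. Consider the maps
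$$(\mathbb C^{\otimes_{\mathbb R}r})^\vee[-r]\to S(\mathcal O^{\otimes_{\mathbb Q}r})[-r]\to S(G^{\otimes r}),$$
where the first regards a multilinear form as a smooth function.

Let $\phi_j$ denote doubling in the $j$th factor. Take iterated fibres of the commuting operators $\phi_j^*-2$. The second map becomes an equivalence by the computation of $H_*G$, and the composite does so by van Est's theorem. The operators are zero on the first two terms. So the first map is itself an equivalence.

Taking shifts and sums, we obtain
$$(V_1\otimes_{\mathbb R}\cdots\otimes_{\mathbb R}V_r)^\vee\simeq S\big((V_1\otimes_{\mathbb C}\mathcal O)\otimes_{\mathbb Q}\cdots\otimes_{\mathbb Q}(V_r\otimes_{\mathbb C}\mathcal O)\big)$$
for all complexes $V_j$ over $\mathbb C$. Apply this to the terms of the cyclic bar construction of $\mathcal A$, whose homotopy colimit over the cyclic category is cyclic homology. We get $HC^{\mathbb R}(\mathcal A)^\vee\simeq S(\underline{HC}(\mathcal A))$. Since $\mathbb C/\mathbb R$ is étale, $HC^{\mathbb R}(\mathcal A)\to HC^{\mathbb C}(\mathcal A)$ is an equivalence. This proves the first claim.

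Each term $F$ of the cyclic bar construction is an $\mathcal O$-module through its first factor. The action $\mathbb Q[\mathbb A^1]\otimes F\to F$ gives a homotopy from zero to the identity of $|F|$. So $|F|=0$, which proves the second claim. $\square$

### Conclusion of the proof

We omit $\mathcal A$ from the notation for presheaves. By (3) and Propositions 6.1 and 6.2, the map $\iota_F$ is an equivalence for $F=\underline K^{\inf}$ and for $F=\underline{HP}$. The first case says that the square
$$\begin{array}{ccc}|\underline{HN}|^\vee&\longrightarrow&|\underline K|^\vee\\ \downarrow&&\downarrow\\ S(\underline{HN})&\longrightarrow&S(\underline K)\end{array}$$
is cocartesian. The second case and $|\underline{HC}|=0$ give
$$|\underline{HN}|^\vee\simeq|\underline{HP}|^\vee\simeq S(\underline{HP}).$$
This identifies the left vertical map with $S(\underline{HP})\to S(\underline{HN})$, whose fibre is $S(\underline{HC}[2])$. Proposition 6.3 now gives a natural fibre sequence
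$$(HC^{\mathbb C}(\mathcal A)[2])^\vee\xrightarrow{\ \gamma\ }K^{\rm st}(\mathcal A)_{\mathbb R}^\vee\to S(\underline K),$$
where $\gamma$ is the composite
$$(HC^{\mathbb C}(\mathcal A)[2])^\vee\xrightarrow{e^*}S(\underline{HC}[2])\to S(\underline{HP})\xleftarrow{\ \sim\ }|\underline{HP}|^\vee\to|\underline K|^\vee.\tag{5}$$

It remains to identify $\gamma$ with the dual of Blanc's Chern character. Recall his construction [Bl, §4.4]. It is the composite
$$|\underline K|\to|\underline{HP}|\xrightarrow{\rm per}HP^{\mathbb C}(\mathcal A).$$
The realization $|F|$ depends only on the restriction of $F$ to smooth algebras [Bl, Theorem 3.18]. On smooth $B$, the map per is adjoint to
$$HP(\mathcal A\otimes B)\to HP^{\mathbb C}(\mathcal A\otimes B)\simeq HP^{\mathbb C}(\mathcal A)\otimes_{\mathbb C[u^{\pm1}]}HP^{\mathbb C}(B)\to HP^{\mathbb C}(\mathcal A)\otimes_{\mathbb R}\mathcal H(B).$$
This uses the Künneth equivalence, the Hochschild–Kostant–Rosenberg (HKR) map and de Rham's theorem.

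Let $W=\operatorname{Hom}_{\mathbb C}(HC^{\mathbb C}(\mathcal A),\mathbb C)$, identified with $HC^{\mathbb C}(\mathcal A)^\vee$ by taking real parts. Cyclic homology is the homotopy orbits of the circle action on Hochschild homology. So there is a tautological equivariant pairing $W\otimes HH^{\mathbb C}(\mathcal A)\to\mathbb C$. Tensoring with $HH^{\mathbb C}(B)$ and taking periodic homology gives
$$W\otimes\underline{HP}(B)\to HP^{\mathbb C}(B).\tag{6}$$

The HKR map is defined for every commutative $B$. One of its components gives
$$\mu\colon HP^{\mathbb C}(B)\to\Omega^\bullet_{B/\mathbb C}[2]\to\mathcal E^\bullet(B)\otimes_{\mathbb R}\mathbb C[2].$$
The presheaf $HP^{\mathbb C}(-)$ is nil-invariant by (F2). By Proposition 6.2, $\operatorname{Re}\mu$ therefore lifts to $\mathcal H[2]$. The lift can be taken $\mathbb R$-linear, as one sees by applying that proposition to the bar resolution over $\mathbb Q\to\mathbb R$. Composing with (6) gives
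$$\rho\colon W[-2]\to\operatorname{RHom}(\underline{HP},\mathcal H)=|\underline{HP}|^\vee.$$

The 0-form part of HKR is the augmentation $HH^{\mathbb C}(B)\to B$, which also defines $e$. Hence $\iota_{\underline{HP}}\circ\rho$ is the composite of the first two maps in (5).

On smooth $B$ we have $\mathcal H\simeq\mathcal E^\bullet$. Naturality of the Künneth map with respect to the pairing then identifies $\rho$ with the dual of
$$|\underline{HP}|\xrightarrow{\rm per}HP^{\mathbb C}(\mathcal A)\to HC^{\mathbb C}(\mathcal A)[2].$$
So $\gamma\simeq{\rm ch}^\vee$, and $S(\underline K(\mathcal A))\simeq\mathcal D(\mathcal A)^\vee$. $\square$

## 7. Proof of Theorem C

Put $A_\epsilon=\mathbb C[\eta,\epsilon]/(\eta^2,\epsilon^2)$ and $L=\mathbb C(x,y)$. Let $\theta$ be the composite
$$HN_0(A\otimes B)\to HH_0^{A_\epsilon}(A_\epsilon\otimes L)\to\eta\,\mathbb C[\epsilon]\otimes\Omega^2_{L/\mathbb C},$$
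where the second map is the 2-form part of HKR over $A_\epsilon$.

The chain $\epsilon\eta x\otimes y$ is a relative Hochschild cycle of degree $-1$. Its image under Connes' boundary map $HC_{-1}\to HN_0$ is a relative class $\alpha$ with
$$\theta(\alpha)=\pm\epsilon\eta\,dx\wedge dy\ne0.$$
We show that $\theta\circ{\rm ch}$ vanishes on $K_0$. It is enough to consider perfect modules over $A_\epsilon\otimes L$.

Let $M$ be a semifree model of such a module, and put $Q=M/\eta M$. Then
$$M=(Q\oplus\eta Q,\ d_Q+\eta f),$$
where $f$ is a cycle of degree 1 in $\operatorname{End}_{L[\epsilon]}(Q)$. Changing $f$ by a boundary gives an isomorphic module, via a map of the form $1+\eta h$.

The complex $Q$ is semifree and perfect over the local ring $L[\epsilon]$. It is therefore the sum of a contractible complex and a minimal bounded complex of finite free modules. After changing $f$ by a boundary we may discard the contractible summand. Then $d_Q=\epsilon\delta$, where $\delta$ is a finite chain of linear maps between finite-dimensional $L$-vector spaces. Such a chain is a representation of a quiver of type $A$. In suitable bases, all entries of $\delta$ are therefore 0 or 1.

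Let $D=\epsilon\delta+\eta f$ be the matrix of the differential of $M$. The Chern–Weil formula for a finite graded-free dg module gives the 2-form part of its Chern character as
$$\pm\tfrac12\operatorname{str}\big((d_{\rm dR}D)^2\big);$$
see [Se, BW]. Here $d_{\rm dR}$ is $A_\epsilon$-linear, so $d_{\rm dR}D=\eta\,d_{\rm dR}f$. Its square is zero because $\eta^2=0$. Hence $\alpha$ is not in the image of the Chern character.

For the last assertion, consider the localizing invariant
$$\Phi(\mathcal A)=K^{\inf}(\mathcal A\otimes B,(\epsilon)).$$
By (2) it preserves filtered colimits. It therefore factors through a colimit-preserving functor on localizing motives. By (F2) it vanishes on connective algebras, and hence on $\mathcal M^{\rm cn}$. We have just shown that $\Phi(A)\neq0$. $\square$

**Example.** Theorem A still computes the smooth functions for this $A$. Scaling $\eta$ is an $\mathbb A^1$-homotopy, so $K^{\rm st}(A)\simeq K^{\rm st}(\mathbb C)$, which is $ku$ by [Bl]. The reduced cyclic homology of $A$ over $\mathbb C$ is one-dimensional in degrees $-2,-4,-6,\dots$ and zero elsewhere. Therefore
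$$H^n\,\mathbf R\mathcal C^\infty(\underline K(A),\mathbb R)\cong\begin{cases}\mathbb R&n=0\text{ or }n=1,3,5,\dots,\\ \mathbb R^2&n=-1,-3,-5,\dots,\\ 0&\text{otherwise.}\end{cases}$$
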